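\documentclass[12pt,reqno,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\def\t{\widetilde}

\title{Discrete Painlev\'e equations from pencils of quadrics\\ in $\bbP^3$: a short proof by central projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Alonso and Suris derived five discrete Painlev\'e equations from pencils of quadrics in $\bbP^3$ with branching generators, working through the pencils one at a time. We give one short proof for all five. After projection from a singular point of the base curve, the Painlev\'e deformation map becomes the identity of a plane, and its factors become changes of one linear coordinate. Each QRT involution exchanges the roots of a quadratic polynomial on a line. Evaluating this polynomial on a fixed conic gives the Painlev\'e equation. Singularity confinement follows from the same picture.

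\section{Introduction}

Discrete Painlev\'e equations were first recognized by their singularity confinement property \cite{GRP}. Sakai \cite{Sakai} classified them in terms of rational surfaces; see the survey \cite{KNY}. Alonso, Suris and Wei \cite{ASW1} proposed to let them act on the quadrics of a pencil in $\bbP^3$. In that construction, the 3D QRT involutions of \cite{ASW} alternate with a \emph{deformation map} $L$, which passes from one quadric to another.

Alonso and Suris \cite{AS} carried this out for the pencils of types (ii)--(vi), whose two rulings are exchanged by monodromy. Their main result says that the resulting map confines singularities and is a discrete Painlev\'e equation, of surface type $A_0^{(1)}$, $A_1^{(1)}$ or $D_4^{(1)}$. It is spread over Theorems 1--7 of \cite{AS} and the computations following them, and we collect it in Theorem \ref{th main} below. For each of the types (ii)--(v), their derivation normalizes the quadric by a $4\times4$ matrix, transforms and factorizes $L$, and writes down the QRT involutions. It then eliminates the intermediate variables by four fractional linear identities. Type (vi) is obtained as a limit.

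We replace these computations by three observations.
\begin{itemize}
\item All quadrics of the pencil are graphs over one plane, and $L$ does not move the points of that plane.
\item The coordinates $x,y$ which label the generators are linear forms on the plane. To factorize $L$ is to update these forms one at a time.
\item On a generator, the polynomial whose roots are exchanged by the involution is known at the two points of the base curve. The quotient of its two values is the Painlev\'e equation.
\end{itemize}
The proof needs no normalizing matrices, no formulas for the involutions, no elimination and no limit. It uses no result of \cite{AS}.

The tools are classical: stereographic projection of a quadric, and the argument behind Desargues' involution theorem. Plane models of QRT maps, with involutions along the lines through two points, are studied by van der Kamp, McLaren and Quispel \cite{KMQ}. The factorized form of the equations is known \cite{NTY,KNY}. Noumi, Tsujimoto and Yamada \cite{NTY} reach it, in the elliptic case, by dividing two instances of an identity that comes from a Lax pair. Carstea, Dzhamay and Takenawa \cite{CDT} obtain factorized formulas from the action of a map on divisors. Our contribution is to identify $L$ as a projection and to derive the result of \cite{AS} from this fact.

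Section \ref{sect gen} describes the construction and states the theorem. Section \ref{sect L} deals with $L$. Section \ref{sect eq} derives the common equation, and Section \ref{sect conf} proves confinement. Sections \ref{sect v}--\ref{sect ii} read off the five equations.

\section{General scheme}
\label{sect gen}

\paragraph{The pencil and the deformation map.} We use one letter for a quadratic form and for its quadric. Let
$$
Q_0=X_1X_2-X_3X_4,\qquad Q_\lambda=Q_0-\lambda Q_\infty,\qquad \Gamma=Q_0\cap Q_\infty,
$$
where $Q_\infty$ is free of $X_3$, resp.\ of $X_1$. The parameter $\lambda$ is a function of $\nu$, and all maps act on pairs $(X,\nu)$ with $X\in Q_{\lambda(\nu)}$. Fix a step $\delta$, and put $\widehat\nu=\nu+2\delta$ and $D=(\lambda(\widehat\nu)-\lambda(\nu))Q_\infty(X)$. The deformation map $L$ of \cite{AS} sends $\nu$ to $\widehat\nu$ and $X$ to
\begin{equation}\label{L}
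[X_1X_4:X_2X_4:X_3X_4-D:X_4^2],\quad\text{resp.}\quad [X_1X_2+D:X_2^2:X_2X_3:X_2X_4].
\end{equation}

\paragraph{The plane.} In the first case we work in the chart $X_4=1$, put $T=X_3$, and let $\Pi$ be the plane with coordinates $(X_1,X_2)$. In the second case we work in the chart $X_2=1$, put $T=X_1$, and let $\Pi$ have coordinates $(X_3,X_4)$. Then $Q_\infty$ is a polynomial on $\Pi$, and $Q_\lambda$ is the graph $T=H_\lambda(Z)$, $Z\in\Pi$, where
\begin{equation}\label{H}
H_\lambda=X_1X_2-\lambda Q_\infty,\quad\text{resp.}\quad H_\lambda=X_3X_4+\lambda Q_\infty .
\end{equation}
We identify each of these graphs with $\Pi$. The base curve $\Gamma$ becomes the conic $K=\{Q_\infty=0\}\subset\Pi$.

\paragraph{The five pencils.} Put $w=e^\nu$, $q=e^\delta$ and $\rho=(\ka-\ka^{-1})^2$. Here $\ka\ne0$ is a parameter, with $\ka\neq\pm1$ in types (ii) and (iv). The pencils of \cite{AS} are listed below. Type (iv) belongs to the second case of \eqref{L}, and the others to the first.
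\begin{center}\small
\begin{tabular}{cll}
\toprule
type & $Q_\infty$ & $\lambda$\\
\midrule
(v) & $(X_1+X_2)(X_1+X_2-X_4)$ & $(1-\nu^2)/4$\\
(vi) & $(X_1+X_2)^2$ & $(1-\nu^2)/4$\\
(iv) & $(X_3-\ka^2X_4)(X_4-X_3)$ & $(w+w^{-1}-\ka-\ka^{-1})/(\ka\rho)$\\
(iii) & $(X_1-X_2)^2-2\ka^2(X_1+X_2)X_4$ & $(\nu^2-1)/4$\\
(ii) & $(\ka X_1-X_2)(X_1-\ka X_2)+\rho X_4^2$ & $(w+w^{-1}-\ka-\ka^{-1})/(\ka\rho)$\\
\bottomrule
\end{tabular}
\end{center}
The next table introduces linear coordinates $(\alpha,\beta)$ on $\Pi$ and two linear forms $f_\nu,g_\nu$.
\begin{center}\small
\begin{tabular}{cllll}
\toprule
type & $(X_1,X_2)$, resp.\ $(X_3,X_4)$ & $Q_\infty$ on $\Pi$ & $f_\nu$ & $g_\nu$\\
\midrule
(v) & $(\beta+\alpha,\ \beta-\alpha)$ & $2\beta(2\beta-1)$ & $\alpha+\nu\beta$ & $\nu\beta-\alpha$\\
(vi) & $(\beta+\alpha,\ \beta-\alpha)$ & $4\beta^2$ & $\alpha+\nu\beta$ & $\nu\beta-\alpha$\\
(iv) & $(\alpha+\ka\beta,\ \alpha+\beta/\ka)$ & $\ka\rho\,\alpha\beta$ & $\alpha+w\beta$ & $\alpha+\beta/w$\\
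(iii) & $(\alpha+\beta,\ \alpha-\beta)$ & $4(\beta^2-\ka^2\alpha)$ & $\alpha+\nu\beta$ & $\alpha-\nu\beta$\\
(ii) & $(\alpha+\beta/\ka,\ \beta+\alpha/\ka)$ & $\rho(1-\alpha\beta)$ & $\alpha+\beta/w$ & $\beta+\alpha/w$\\
\bottomrule
\end{tabular}
\end{center}
The forms $f_r$ and $g_s$ are independent as long as $\nu=(r+s)/2$ avoids the branch points $\nu=0$, resp.\ $w=\pm1$. We always assume this.

\begin{lemma}\label{lem rulings}
The level lines of $f_\nu$ and of $g_\nu$ lift to the two rulings of $Q_{\lambda(\nu)}$. The polynomial $Q_\infty$ has degree two on each of them.
\end{lemma}
{\bf Proof.} By \eqref{H}, the quadratic part of $H_{\lambda(\nu)}$ is $\nu^2\beta^2-\alpha^2$ in types (v), (vi), and $\alpha^2-\nu^2\beta^2$ in type (iii). It is $\alpha^2+\beta^2+(w+w^{-1})\alpha\beta$ in type (iv), and $\ka^{-1}$ times this in type (ii). In each case it is proportional to $f_\nu g_\nu$, so $H_{\lambda(\nu)}$ is affine on the level lines. The quadratic part of $Q_\infty$ is proportional to $\beta^2$ or to $\alpha\beta$, and is divisible by neither $f_\nu$ nor $g_\nu$. $\blacksquare$
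\smallskip

The \emph{pencil-adapted coordinates} $(x,y,\nu)$ are given by $x=f_\nu$ and $y^*=g_\nu$. Here $y^*$ means $y^{-1}$ in type (iv), and $y$ otherwise. These are the coordinates of \cite{AS}, written in terms of $\alpha,\beta$.

\paragraph{3D QRT involutions.} The remaining datum is a quadric $P$ which cuts $\Gamma$ exactly in eight distinct points $S_i$. Their coordinates $(\alpha,\beta)$ are:
\begin{center}\small
\begin{tabular}{cl}
(v) & $(a_i,0)$ for $i\le4$, and $(a_i-\frac12,\frac12)$ for $i\ge5$;\\
(vi) & $(a_i,0)$ for $i\le4$, with $S_{i+4}$ infinitely near to $S_i$ in the $\beta$-direction;\\
(iv) & $(0,c_i)$ for $i\le4$, and $(c_i,0)$ for $i\ge5$, where $c_i\neq0$;\\
(iii) & $(z_i^2,\ka z_i)$;\\
(ii) & $(z_i,z_i^{-1})$.
\end{tabular}
\end{center}
Put $P_\mu=P-\mu Q_\infty$. The involution $i_1$, resp.\ $i_2$, exchanges the two points in which a quadric $P_\mu$ meets a generator $x={\rm const}$, resp.\ $y={\rm const}$.

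Consider factorizations $L=L_1\circ R_2=L_2\circ R_1$ in which every factor increases $\nu$ by $\delta$, the maps $L_1,R_1$ preserve $x$, and $L_2,R_2$ preserve $y$. Put $\nu_m=\nu_0+2m\delta$ and $w_m=e^{\nu_m}$ for $m\in\frac12\mathbb Z$.

\begin{definition}[\cite{AS}]
Let $\t i_k=R_k\circ i_k\circ L_k$ for $k=1,2$. The 3D Painlev\'e map is $\t F=\t i_1\circ\t i_2$. Its orbits are written
$$
(x_n,y_n,\nu_{2n-1/2})\stackrel{\t i_2}{\longmapsto}(x_{n+1},y_n,\nu_{2n+1/2})\stackrel{\t i_1}{\longmapsto}(x_{n+1},y_{n+1},\nu_{2n+3/2}).
$$
\end{definition}
Let $\Phi_i$ and $\Psi_i$ be the surfaces swept out by the generators $x={\rm const}$ and $y={\rm const}$ through $S_i$, as $\nu$ varies.

\begin{theorem}[Alonso--Suris]\label{th main}
{\rm(a)} For every $Q_\infty$ free of $X_3$, resp.\ of $X_1$, the map $L$ sends $Q_{\lambda(\nu)}$ birationally to $Q_{\lambda(\widehat\nu)}$. It fixes every point of $\Gamma$ with $X_4\ne0$, resp.\ $X_2\neq0$.

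For the five pencils above, $L$ therefore fixes all $S_i$, and the following hold.

{\rm(b)} Both factorizations of $L$ exist and are unique. The map $L$ and its factors are given by \eqref{fact v}--\eqref{fact ii}.

{\rm(c)} For generic $\nu$ there are singularity confinement patterns
\begin{gather}
L_1^{-1}(\Phi_i)\stackrel{\t i_1}{\longrightarrow}R_1(S_i)\stackrel{\t i_2}{\longrightarrow}R_2(\Psi_i),\label{pattern i}\\
(L_1\circ\t i_2)^{-1}(\Phi_i)\stackrel{\t F}{\longrightarrow}R_1(S_i)\stackrel{\t F}{\longrightarrow}(\t i_1\circ R_2)(\Psi_i).\label{pattern F}
\end{gather}

{\rm(d)} The map $\t F$ is the following discrete Painlev\'e equation:
\begin{center}\rm
\begin{tabular}{lccccc}
type of the pencil & (v) & (vi) & (iv) & (iii) & (ii)\\
\midrule
surface type & $d$-$A_1^{(1)}$ & $d$-$D_4^{(1)}$ & $q$-$A_1^{(1)}$ & $d$-$A_0^{(1)}$ & $q$-$A_0^{(1)}$\\
equation & \eqref{eq v} & \eqref{eq vi} & \eqref{eq iv 1}, \eqref{eq iv 2} & \eqref{eq iii} & \eqref{eq ii}
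\end{tabular}
\end{center}
\end{theorem}
Parts (a), (b) and (c) correspond to Theorem 1, Theorems 3--7 and Theorem 2 of \cite{AS}. The equations in (d) are those of Sections 5--9 there.

\section{The Painlev\'e deformation map as a projection}
\label{sect L}

{\bf Proof of (a).} Put $X_4=1$, resp.\ $X_2=1$, in \eqref{L} and compare with \eqref{H}:
$$
L:\ \big(Z,H_{\lambda(\nu)}(Z)\big)\mapsto\big(Z,H_{\lambda(\widehat\nu)}(Z)\big).
$$
So $L$ is the identity on $\Pi$. It is the projection from one quadric to the other with centre at the infinite point of the $T$-axis. For $Z\in K$, the height $H_\lambda(Z)$ does not depend on $\lambda$. $\blacksquare$
\medskip

{\bf Proof of (b).} For $Z\in\Pi$, denote by $[r,s]$ the triple $(x,y,\nu)$ with
$$
x=f_r(Z),\qquad y^*=g_s(Z),\qquad \nu=(r+s)/2 .
$$
Given $r$ and $s$, the triple determines $Z$. By (a), $L$ is the map $[\nu,\nu]\mapsto[\widehat\nu,\widehat\nu]$ with $Z$ unchanged. Changing one index at a time gives the two factorizations:
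\begin{equation}\label{square}
[\nu,\nu]\stackrel{R_2}{\longmapsto}[\widehat\nu,\nu]\stackrel{L_1}{\longmapsto}[\widehat\nu,\widehat\nu],
\qquad
[\nu,\nu]\stackrel{R_1}{\longmapsto}[\nu,\widehat\nu]\stackrel{L_2}{\longmapsto}[\widehat\nu,\widehat\nu].
\end{equation}
They are unique, since the intermediate triple must share one of $x,y$ with the initial triple and the other with the final one.

To write out a factor, start from $(x,y,\nu)=[r,s]$ and let $\t x=f_{r+2\delta}(Z)$, $\t y^{\,*}=g_{s+2\delta}(Z)$. Solving two linear equations for $Z$ gives
\begin{align}
&\text{(v), (vi):} & \t x&=x+\frac\delta\nu(x+y), & \t y&=y+\frac\delta\nu(x+y),\label{fact v}\\
&\text{(iii):} & \t x&=x+\frac\delta\nu(x-y), & \t y&=y+\frac\delta\nu(y-x),\\
&\text{(iv):} & \t x&=x+\frac{q^2-1}{1-w^{-2}}(x-y^*), & \t y^{\,*}&=y^*+\frac{1-q^{-2}}{w^2-1}(y^*-x),\\
&\text{(ii):} & \t x&=x+\frac{1-q^{-2}}{w^2-1}(x-e^sy), & \t y&=y+\frac{1-q^{-2}}{w^2-1}(y-e^rx).\label{fact ii}
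\end{align}
The maps $L_2,R_2$ replace $x$ by $\t x$, the maps $L_1,R_1$ replace $y$ by $\t y$, and $L$ replaces both. In \eqref{fact ii}, $e^r=e^s=w$ for $L,R_1,R_2$, while $e^r=qw$ for $L_1$ and $e^s=qw$ for $L_2$. $\blacksquare$
\smallskip

The rest of the paper uses only \eqref{square}: \emph{none of the four factors moves $Z$.}

\section{One equation for all pencils}
\label{sect eq}

Let $U(Z)=P(Z,H_0(Z))$. Since $H_\lambda-H_0$ is a multiple of $Q_\infty$, we have
\begin{equation}\label{PU}
P\big(Z,H_\lambda(Z)\big)=U(Z)+Q_\infty(Z)W_\lambda(Z)
\end{equation}
with a polynomial $W_\lambda$.

\begin{lemma}\label{lem U}
After rescaling $P$, the restriction of $U$ to $K$ is as follows:
\begin{center}
\begin{tabular}{cl}
{\rm(v)} & $U(\alpha,0)=\prod_{i=1}^4(\alpha-a_i)$, \quad $U(\alpha,\frac12)=\prod_{i=5}^8(\alpha-a_i+\frac12)$;\\[3pt]
{\rm(vi)} & $U\equiv\prod_{i=1}^4(\alpha-a_i)\pmod{\beta^2}$;\\[3pt]
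{\rm(iv)} & $U(0,\beta)=\prod_{i=1}^4(\beta-c_i)$, \quad $U(\alpha,0)=\prod_{i=5}^8(\alpha-c_i)$;\\[3pt]
{\rm(iii)} & $U(z^2,\ka z)=\prod_{i=1}^8(z-z_i)$;\\[3pt]
{\rm(ii)} & $U(z,z^{-1})=z^{-4}\prod_{i=1}^8(z-z_i)$.
\end{tabular}
\end{center}
\end{lemma}
{\bf Proof.} We have $U=cH_0^2+(\text{terms of degree}\le3)$, where $c$ is the coefficient of $T^2$ in $P$. Thus $\deg U\le4$, and $U$ vanishes at the $S_i$ but not on a whole component of $K$. Counting zeros gives the displayed products on the components, up to nonzero factors. In types (v) and (iv) the factor is $c$ on both lines, because $\alpha^4$ and $\beta^4$ have coefficient $1$ in $H_0^2$. In type (vi), the polynomial $\partial_\beta U(\alpha,0)$ has degree at most three and vanishes at $a_1,\dots,a_4$, so it is zero. $\blacksquare$
\smallskip

Now let $\ell$ be a generic level line of $f_\nu$ or $g_\nu$, with an affine coordinate $\tau$. Let $Z,\t Z\in\ell$ be a generic pair of points exchanged by the involution. By Lemma \ref{lem rulings}, the quadric $P_\mu$ through this pair restricts to a quadratic polynomial in $\tau$, whose roots are $Z$ and $\t Z$. By \eqref{PU}, this polynomial is congruent to $U$ modulo $Q_\infty$. Hence, on $\ell$,
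\begin{equation}\label{cong}
\big(\tau-\tau(Z)\big)\big(\tau-\tau(\t Z)\big)\equiv C\,U \pmod{Q_\infty}
\end{equation}
with a constant $C\neq0$.

To treat both halves of $\t F$ together, put
$$
u_{2n-1}=x_n,\quad u_{2n}=y_n^*,\qquad
h_m=\begin{cases}f_{\nu_m},& m\text{ odd},\\ g_{\nu_m},& m\text{ even},\end{cases}
\qquad \ell_m=\{h_m=u_m\}\subset\Pi .
$$

\begin{theorem}\label{th eq}
Along a generic orbit of $\t F$, the points $Z_{m\pm1/2}=\ell_m\cap\ell_{m\pm1}$ satisfy \eqref{cong} on $\ell_m$. In types {\rm(ii)--(v)}, where $\ell_m$ meets $K$ in two distinct points $A,B$, the orbit obeys
\begin{equation}\label{master}
\frac{u_{m+1}-h_{m+1}(A)}{u_{m+1}-h_{m+1}(B)}\cdot
\frac{u_{m-1}-h_{m-1}(A)}{u_{m-1}-h_{m-1}(B)}=\frac{U(A)}{U(B)}.
\end{equation}
\end{theorem}
{\bf Proof.} The triple $(x_n,y_n,\nu_{2n-1/2})$ is $[\nu_{2n-1},\nu_{2n}]$ for the point $Z_{2n-1/2}$. The triple $(x_{n+1},y_n,\nu_{2n+1/2})$ is $[\nu_{2n+1},\nu_{2n}]$ for $Z_{2n+1/2}$. The factors of $L$ do not move these points. So $Z_{m-1/2}$ and $Z_{m+1/2}$ are exchanged by the involution of $Q_{\lambda(\nu_m)}$ along $\ell_m$, and \eqref{cong} holds.

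Evaluate \eqref{cong} at $A$ and at $B$, and divide. The left-hand side becomes the product of the ratios $(\tau(Z)-\tau(A))/(\tau(Z)-\tau(B))$ for $Z=Z_{m\pm1/2}$. Such a ratio is the same for all affine coordinates $\tau$ on $\ell_m$. Compute it with $\tau=h_{m\pm1}$ for $Z=Z_{m\pm1/2}$. $\blacksquare$
\smallskip

Equation \eqref{master} is fractional linear in $u_{m+1}$, so it determines the map $\t F$.

\section{Singularity confinement}
\label{sect conf}

{\bf Proof of (c).} We have $\t i_2\circ\t i_1=R_2\circ(i_2\circ L\circ i_1)\circ L_1$, and $L(S_i)=S_i$. Thus \eqref{pattern i} follows from the pattern $\Phi_i\to S_i\to\Psi_i$ for $i_1,i_2$. This implication is what Theorem 2 of \cite{AS} asserts. We now verify the pattern itself, and show that $i_2\circ L\circ i_1$ recovers the point of $\Phi_i$ that was lost.

Fix a generic $\nu$. Let $\varphi$ and $\psi$ be the level lines of $f_\nu$ and $g_{\widehat\nu}$ through $S_i$. By \eqref{PU}, the parameter $\mu$ on $Q_{\lambda(\nu)}$ is the function $\mu_\nu=U/Q_\infty+W_{\lambda(\nu)}$. On $\varphi$, the polynomials $P$ and $Q_\infty$ have exactly one common linear factor, which vanishes at $S_i$. In types (ii)--(v) this holds because $\varphi$ is transversal to $K$ and contains no other $S_j$. In type (vi) it holds because $U$ has a simple zero at $S_i$ on $\varphi$, by Lemma \ref{lem U}. So $\mu_\nu$ is a M\"obius coordinate on $\varphi$, and the zeros of $P_\mu$ on $\varphi$ are $S_i$ and the point with coordinate $\mu$. The same is true of $\mu_{\widehat\nu}$ on $\psi$.

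Let $Z$ tend to a generic point $Z_0\in\varphi$. By continuity of roots, $Z'=i_1(Z)$ tends to $S_i$, and $\mu_\nu(Z')=\mu_\nu(Z)\to\mu_\nu(Z_0)$. The map $L$ does not move $Z'$. Since $\mu_{\widehat\nu}-\mu_\nu$ is a polynomial, $\mu_{\widehat\nu}(Z')$ tends to $\mu_\nu(Z_0)+d$, where $d$ is the value of that polynomial at $S_i$. By continuity of roots again, $i_2(Z')$ tends to the point of $\psi$ with coordinate $\mu_\nu(Z_0)+d$. Hence $i_1$ contracts $\varphi$ to $S_i$, and $i_2\circ L\circ i_1$ restricts to a M\"obius map $\varphi\to\psi$. This proves \eqref{pattern i}.

For \eqref{pattern F}, apply $\t i_2^{\,-1}$ at the left end of \eqref{pattern i} and $\t i_1$ at the right end. Neither contracts the line there, since each preserves the coordinate that varies along it. $\blacksquare$
\smallskip

It remains to prove (d), by inserting Lemma \ref{lem U} into Theorem \ref{th eq}. Below, $\ep=1$ for odd $m$ and $\ep=-1$ for even $m$. The two equations of each system in \cite{AS} are the cases $m=2n$ and $m=2n+1$.

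\section{From pencils of types (v), (vi) to the \textit{d}-Painlev\'e equations of the surface types $A_1^{(1)}$, $D_4^{(1)}$}
\label{sect v}

In both types $h_m=\ep\alpha+\nu_m\beta$. On $\ell_m$ we therefore have
\begin{equation}\label{line v}
\alpha=\ep(u_m-\nu_m\beta),\qquad h_{m\pm1}=2\nu_{m\pm1/2}\,\beta-u_m .
\end{equation}

\paragraph{Type (v).} The points $A,B$ are given by $\beta=0$ and $\beta=\frac12$. So \eqref{master} reads
\begin{equation}\label{eq v}
\frac{(u_{m+1}+u_m)(u_m+u_{m-1})}{(u_{m+1}+u_m-\nu_{m+1/2})(u_m+u_{m-1}-\nu_{m-1/2})}
=\frac{\prod_{i=1}^4(u_m-\ep a_i)}{\prod_{i=5}^8\big(u_m-\ep a_i-\frac{\nu_m-\ep}{2}\big)}.
\end{equation}

{\bf Remark.} The coefficient of $\alpha^3$ in $U$ does not depend on $\beta$. By Lemma \ref{lem U}, the existence of $P$ thus requires $\sum_{i=5}^8a_i-\sum_{i=1}^4a_i=2$. This corrects the relation $\sum_{i=1}^8a_i=2$ printed in \cite{AS}.

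\paragraph{Type (vi).} Take $\tau=\beta$ in \eqref{cong}. The two sides agree modulo $\beta^2$, so their logarithmic derivatives along $\ell_m$ agree at $\beta=0$:
$$
\frac1{\beta(Z_{m+1/2})}+\frac1{\beta(Z_{m-1/2})}=\nu_m\sum_{i=1}^4\frac1{u_m-\ep a_i}.
$$
By \eqref{line v}, $\beta(Z_{m\pm1/2})=(u_m+u_{m\pm1})/(2\nu_{m\pm1/2})$. Hence
\begin{equation}\label{eq vi}
\frac{\nu_{m+1/2}}{u_{m+1}+u_m}+\frac{\nu_{m-1/2}}{u_m+u_{m-1}}=\frac{\nu_m}{2}\sum_{i=1}^4\frac1{u_m-\ep a_i}.
\end{equation}

\section{From a pencil of type (iv) to the \textit{q}-Painlev\'e equation of the surface type $A_1^{(1)}$}
\label{sect iv}

Here $K$ is the pair of coordinate axes. The two expressions for $U(0,0)$ in Lemma \ref{lem U} give $c_1c_2c_3c_4=c_5c_6c_7c_8$.

For $m=2n$ we have $A=(0,w_m/y_n)$ and $B=(1/y_n,0)$. Then $h_{m\pm1}(A)=w_mw_{m\pm1}/y_n$ and $h_{m\pm1}(B)=1/y_n$. With the relation between the $c_i$, equation \eqref{master} becomes
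\begin{equation}\label{eq iv 1}
\frac{(x_{n+1}y_n-w_{2n+1}w_{2n})(x_ny_n-w_{2n}w_{2n-1})}{(x_{n+1}y_n-1)(x_ny_n-1)}
=\frac{\prod_{i=1}^4(y_n-w_{2n}c_i^{-1})}{\prod_{i=5}^8(y_n-c_i^{-1})}.
\end{equation}
For $m=2n+1$ we have $A=(0,x_{n+1}/w_m)$ and $B=(x_{n+1},0)$. Then $h_{m\pm1}(A)=x_{n+1}/(w_mw_{m\pm1})$ and $h_{m\pm1}(B)=x_{n+1}$. Recall that $u_{m-1}=y_n^{-1}$ and $u_{m+1}=y_{n+1}^{-1}$. Multiplying \eqref{master} by $w_{m-1}w_m^2w_{m+1}=w_m^4$ gives
\begin{equation}\label{eq iv 2}
\frac{(x_{n+1}y_{n+1}-w_{2n+2}w_{2n+1})(x_{n+1}y_n-w_{2n+1}w_{2n})}{(x_{n+1}y_{n+1}-1)(x_{n+1}y_n-1)}
=\frac{\prod_{i=1}^4(x_{n+1}-w_{2n+1}c_i)}{\prod_{i=5}^8(x_{n+1}-c_i)}.
\end{equation}

{\bf Remark.} In \cite{AS} the form $Q_\infty$ of this type is printed with the opposite sign. The function $\lambda(w)$ and the parametrization of the quadric used there require the sign chosen here.

\section{From pencils of types (iii), (ii) to the \textit{d}- and \textit{q}-Painlev\'e equations of the surface type $A_0^{(1)}$}
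\label{sect ii}

In these types $K$ is parametrized by $z$ as in Lemma \ref{lem U}, and we write $U(z)$ for the product given there. Let $A$ be the point $z=\xi$.

\paragraph{Type (iii).} On $K$ we have $h_m=z(z+\ep\ka\nu_m)$ and $h_{m\pm1}=z(z-\ep\ka\nu_{m\pm1})$. So $u_m=\xi(\xi+\ep\ka\nu_m)$, and $B$ is the point $z=-\ep\ka\nu_m-\xi$. Equation \eqref{master} reads
\begin{equation}\label{eq iii}
\prod_{k=m\pm1}\frac{u_k-\xi(\xi-\ep\ka\nu_k)}{u_k-(\xi+\ep\ka\nu_m)(\xi+\ep\ka\nu_m+\ep\ka\nu_k)}
=\frac{U(\xi)}{U(-\ep\ka\nu_m-\xi)}.
\end{equation}

\paragraph{Type (ii).} On $K$ we have $h_m=z^{\ep}+z^{-\ep}/w_m$ and $h_{m\pm1}=z^{-\ep}+z^{\ep}/w_{m\pm1}$. So $u_m=\xi^\ep+\xi^{-\ep}/w_m$, and $B$ is the point $z=w_m^{-\ep}/\xi$. Equation \eqref{master} reads
\begin{equation}\label{eq ii}
\prod_{k=m\pm1}\frac{u_k-\xi^{-\ep}-\xi^{\ep}/w_k}{u_k-w_m\xi^{\ep}-\xi^{-\ep}/(w_mw_k)}
=\frac{U(\xi)}{U(w_m^{-\ep}/\xi)}.
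\end{equation}
This completes the proof of Theorem \ref{th main}. $\blacksquare$
\smallskip

{\bf Remark.} For the symmetric configurations of \cite{AS}, the dependence on the parity of $m$ disappears, which gives the scalar equations found there. This is visible directly in \eqref{eq v}--\eqref{eq iv 2}. In \eqref{eq iii} and \eqref{eq ii} one first replaces $\xi$ by $\ep\xi$ and by $\xi^\ep$, respectively.

\section{Conclusions}

For all five pencils, an orbit of the 3D Painlev\'e map is a polygonal line in a fixed plane. The directions of its sides are prescribed by $\nu_m$. Consecutive vertices are related by the congruence \eqref{cong}, which involves only a fixed conic and eight fixed points on it. The five equations of \cite{AS} express this one rule for a parabola, a hyperbola, and a pair of crossing, parallel or coinciding lines.

The centre of the projection is a point of the base curve at which a quadric of the pencil is singular. A pencil of type (i) has no such point. That type, which corresponds to the elliptic equation, lies outside the theorem of \cite{AS} and is not treated here.

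\end{document}
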